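\documentclass[11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{hyperref}

\newcommand{\dd}{{\textup d}}
\newcommand{\p}{\partial}
\newcommand{\E}{{\mathbb E}}
\newcommand{\R}{{\mathbb R}}
\newcommand{\IP}{{\mathbb P}}
\newcommand{\PP}{{\mathcal P}}
\newcommand{\XX}{{\mathcal X}}
\newcommand{\PPPP}{{\mathfrak P}}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}

\title[A short proof of mixing for the Burgers equation]
{A short proof of mixing for the stochastic Burgers equation on an interval}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

\begin{abstract}
We give a short proof of Shirikyan's theorem on uniform mixing in~$H_0^1$ for the Burgers equation with a localised two-dimensional white noise. An arbitrary solution is compared with a stationary one by means of an explicit time-dependent weight. This gives a Riccati inequality, from which both the decay of the difference and its uniformity in the initial state follow. The argument uses neither the form nor the smoothness of the forcing.
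\end{abstract}

\maketitle

\section{Introduction}
This note concerns the large-time behaviour of the problem
\begin{align}
\p_tu-\nu\p_x^2u+u\p_xu&=h(x)+\sum_{j=1}^2\dot\beta_j(t)e_j(x),\quad x\in I=(0,\pi),\label{eq}\\
u(t,0)=u(t,\pi)&=0.\label{bc}
\end{align}
Here $\nu>0$, the functions $h,e_1,e_2$ belong to~$L^2(I)$, and $\beta_1,\beta_2$ are independent standard Brownian motions. We take the Cauchy theory as known; see~\cite[Chapter~14]{DZ96} and~\cite[Theorem~1.1 and Remark~3.1]{LR10}. It says that each $L^2$-valued initial state independent of the noise gives rise to a unique solution with paths in
$$
\XX=C(\R_+,L^2(I))\cap L^2_{\mathrm{loc}}(\R_+,H_0^1(I)),
$$
that It\^o's formula applies to its squared $L^2$ norm, and that the solutions form a Feller Markov process in~$L^2(I)$.

Shirikyan~\cite{Shi16} took $h\in L^\infty(I)$ and chose for $e_1,e_2$ non-zero multiples of the first two sine modes of a subinterval, extended by zero. He showed that the stationary measure is unique and attracts all laws, uniformly, in the Kantorovich--Wasserstein metric over~$H_0^1(I)$. His proof relies on a global controllability theorem and an abstract criterion for mixing. Our purpose is to obtain the same conclusion by a direct computation.

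The closest later work is that of Djurdjevac and Rosati~\cite{DR22}. They showed that no non-degeneracy of the noise is required, because the difference of two solutions loses mass through the boundary, and proved almost sure exponential synchronisation in~$L^1$ for a class of conservation laws in any dimension. Their route goes through H\"older bounds for the gradient of the stochastic convolution, super- and subsolutions bounding all trajectories in~$L^\infty$, and a separate estimate of the contraction constant, which is then iterated. A further regularity argument is needed to reach~$H_0^1$. For deterministic forces, exponential stability of the Dirichlet problem is proved in~\cite{HS95,KZ20}. Arguments based on the Harnack inequality can be found in~\cite{Shi17,DS23}, and the randomly forced periodic problem is treated in~\cite{Sin91,Bor13}. The idea of using a weighted $L^1$ norm to get a superlinear differential inequality, and hence mixing that is uniform in the initial state, comes from Dareiotis, Gess, and Tsatsoulis~\cite{DGT19} (porous media equations) and Dong, Zhang, and Zhang~\cite{DZZ20} (first-order conservation laws).

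The weights in the last two papers do not depend on time. For~\eqref{eq}, such a weight leaves a transport term that is unbounded and has no sign. The new point here is a weight whose length scale solves a linear ODE driven by one stationary solution, so that the viscosity absorbs this term at all times. A single computation then replaces the supersolutions, the boundary estimate, and the iteration. The stochastic convolution does not appear, nor do comparison principles, Harnack inequalities, controls, or stopping times. The only stochastic estimate in the proof is the mean energy inequality.

\subsection*{Notation}
We put $H=L^2(I)$, $V=H_0^1(I)$, and $U=H^2(I)\cap V$. The scalar product and norm of~$H$ are $(\cdot,\cdot)$ and~$\|\cdot\|$, and $\|f\|_V=\|\p_xf\|$. For $f,g\in V$ we have
\begin{equation}\label{elem}
\|f\|\le\|f\|_V,\qquad \|f\|_\infty\le\tfrac12\|\p_xf\|_{L^1}\le\|f\|_V,\qquad
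\|\p_x(fg)\|\le2\|f\|_V\|g\|_V.
\end{equation}
The positive and negative parts of~$f$ are~$f^+$ and~$f^-$. We write $\PP(X)$ for the Borel probability measures on~$X$, and~$\PPPP_t^*\lambda$ for the law at time~$t$ of a solution with initial law $\lambda\in\PP(H)$. The Kantorovich--Wasserstein distance on~$\PP(V)$ is
$$
\|\lambda-\mu\|_L^*=\sup\Bigl\{\Bigl|\int_V F\,\dd\lambda-\int_V F\,\dd\mu\Bigr|:\
F:V\to\R,\ \sup|F|+\mathrm{Lip}(F)\le1\Bigr\}.
$$
The numbers $C_i$ depend only on $\nu,h,e_1,e_2$.

\section{Main result}
\subsection{The result}
The statement below contains Theorem~2.1 of~\cite{Shi16}, which corresponds to the choice of $h,e_1,e_2$ described in the Introduction.

\begin{theorem}\label{t1}
Let $\nu>0$ and $h,e_1,e_2\in H$. Then problem~\eqref{eq}, \eqref{bc} has exactly one stationary measure $\mu\in\PP(H)$, and $\mu(V)=1$. Furthermore, there is a function~$\alpha$ on~$\R_+$, tending to zero at infinity, such that, for all $\lambda\in\PP(H)$ and $t\ge1$, the measure $\PPPP_t^*\lambda$ is concentrated on~$V$ and
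\begin{equation}\label{mix}
\|\PPPP_t^*\lambda-\mu\|_L^*\le\alpha(t).
\end{equation}
\end{theorem}

The proof gives a formula for~$\alpha$. In Section~\ref{s-rate}, which is not needed for the theorem, we read off from it that~$\alpha$ decays exponentially. The rate was left open in~\cite{Shi16}; the corresponding almost sure statement in~$L^1$ is due to~\cite{DR22}.

\subsection{Scheme of the proof of Theorem~\ref{t1}}\label{s-scheme}
In this subsection the theorem is deduced from three deterministic properties, which are stated in Step~2 and proved in Section~\ref{s3}.

\smallskip
{\it Step~1. Reduction to a deterministic equation.}
We first recall the Bogolyubov--Krylov construction. Since $(u\p_xu,u)=0$, It\^o's formula shows that the solution starting from zero satisfies
$$
\E\,\|u(t)\|^2+\nu\int_0^t\E\,\|u(s)\|_V^2\,\dd s\le C_1t,\qquad
C_1=\nu^{-1}\|h\|^2+\|e_1\|^2+\|e_2\|^2.
$$
As $V$ is compactly embedded in~$H$, the measures $t^{-1}\int_0^t\PPPP_s^*\delta_0\,\dd s$ are tight in~$H$. Fix one of their limit points~$\mu$ as $t\to\infty$. It is stationary by the Feller property, and lower semicontinuity gives
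\begin{equation}\label{moment}
\mu(V)=1,\qquad \int_V\|f\|_V^2\,\mu(\dd f)\le C_1/\nu.
\end{equation}

Let $v$ and~$u$ be solutions driven by the same Brownian motions, with initial laws~$\mu$ and~$\lambda$, respectively. Then~$v$ is a stationary process. Almost surely, $w=u-v$ belongs to~$\XX$ and satisfies, in the sense of distributions,
\begin{equation}\label{diff}
\p_tw-\nu\p_x^2w+\p_x(aw)=0,\qquad a=v+\tfrac12w.
\end{equation}

\smallskip
{\it Step~2. Three properties of the difference.}
To any $v\in\XX$ we attach the functions
\begin{equation}\label{ell}
b(t)=1+\|v(t)\|_V,\qquad
\ell(t)=\frac\nu5\int_t^\infty\exp\Bigl(-\int_t^sb(r)\,\dd r\Bigr)\dd s,
\end{equation}
and
$$
\gamma(t)=\frac{e^{-5/\ell(t)}}{8\pi\ell(t)},\qquad
\Gamma(t)=\int_0^t\gamma(s)\,\dd s,\qquad
B(t)=\frac4\nu\int_t^{t+1}\|v(s)\|_V^2\,\dd s.
$$
Since $b$ is locally integrable and $b\ge1$, we have $0<\ell\le\nu/5$ and $0<\gamma\le1$. The function~$\ell$ depends on the future of~$v$. This is harmless, because~\eqref{diff} contains no stochastic integral. Every solution $w\in\XX$ of~\eqref{diff} has the following properties.

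\begin{description}
\item[Regularisation]
For $0<s<T$, we have $w\in C([s,T],V)\cap L^2([s,T],U)$ and $\p_tw\in L^2([s,T],H)$.

\item[Contraction]
For all $t>0$,
\begin{equation}\label{contr}
\|w(t)\|_{L^1}\le\frac{2}{e^{\Gamma(t)}-1}.
\end{equation}

\item[Stability]
If $t>0$, $0<\delta\le\nu/4$, and $\|w(s)\|_{L^1}\le\delta$ for $t\le s\le t+1$, then
\begin{equation}\label{stab}
\|w(t+1)\|_V\le2\nu^{-1}\delta\,e^{B(t)}.
\end{equation}
\end{description}

\smallskip
{\it Step~3. Conclusion.}
By~\eqref{moment} and regularisation, $u(t)=v(t)+w(t)\in V$ almost surely for each $t>0$. We claim that
\begin{equation}\label{rho}
\min\bigl\{2,\|w(t+1)\|_V\bigr\}\le\rho(t):=\frac{16\,e^{B(t)}}{\nu\,(e^{\Gamma(t)}-1)},\qquad t>0.
\end{equation}
Indeed, let~$\delta$ be the right-hand side of~\eqref{contr}. If $\delta>\nu/4$, then $\rho(t)>2$. Otherwise~\eqref{stab} applies, since~$\Gamma$ is increasing. From~\eqref{rho} and the definition of the distance we get
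\begin{equation}\label{alpha}
\|\PPPP_{t+1}^*\lambda-\mu\|_L^*\le\E\min\{2,\rho(t)\}=:\alpha(t+1),\qquad t>0.
\end{equation}
As $\rho$ is a functional of~$v$ alone, $\alpha$ does not depend on~$\lambda$. Setting $\alpha=2$ on~$[0,1]$, we obtain~\eqref{mix}.

The processes $\gamma(t)$ and~$\|v(t)\|_V^2$ are fixed measurable functionals of the shifted path $v(t+\cdot)$, so they are stationary. They are integrable, by~\eqref{moment} and the bound $\gamma\le1$. By Birkhoff's theorem, their time averages converge almost surely to the conditional expectations of $\gamma(0)$ and~$\|v(0)\|_V^2$ given the invariant $\sigma$-algebra. The first limit is positive, because $\gamma(0)>0$, and so $\Gamma(t)$ grows linearly. The second is finite, and so $B(t)=o(t)$. Hence $\rho(t)\to0$ almost surely, and $\alpha(t)\to0$ by dominated convergence. Finally, \eqref{mix} applied to a stationary measure~$\lambda$ gives $\lambda=\mu$.

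\section{Proof of the main result}\label{s3}
It remains to verify the three properties of Step~2. In Sections~\ref{s-reg}--\ref{s-stab}, $v,w\in\XX$ are fixed functions satisfying~\eqref{diff}.

\subsection{Regularisation}\label{s-reg}
We regard~\eqref{diff} as a linear equation with a given coefficient $a\in L^2_{\mathrm{loc}}(\R_+,V)$. Since $w(s)\in V$ for almost every~$s$, it is enough to consider such~$s$. By~\eqref{elem}, the Galerkin approximations~$f$ in the sine basis for this linear equation, with the datum~$w(s)$ at time~$s$, satisfy
$$
\p_t\|f\|_V^2+\nu\|\p_x^2f\|^2\le\nu^{-1}\|\p_x(af)\|^2\le4\nu^{-1}\|a\|_V^2\|f\|_V^2 .
$$
Gronwall's inequality and a weak limit give a solution $\tilde w\in L^\infty([s,T],V)\cap L^2([s,T],U)$ with $\tilde w(s)=w(s)$. The equation shows that $\p_t\tilde w\in L^2([s,T],H)$, whence $\tilde w\in C([s,T],V)$.

The difference $g=w-\tilde w$ solves the same linear equation and lies in $C([s,T],H)\cap L^2([s,T],V)$. In particular, $ag\in L^2([s,T],H)$, so we may test the equation with~$g$:
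$$
\p_t\|g\|^2=-2\nu\|g\|_V^2+2(ag,\p_xg)\le\nu^{-1}\|a\|_V^2\|g\|^2.
$$
As $g(s)=0$, we conclude that $w=\tilde w$.

\subsection{Contraction}\label{s-contr}
Both here and in the next subsection we use a standard bound for Riccati inequalities. Its proof is recalled in Section~\ref{s-lem}.

\begin{lemma}\label{l-ric}
Let $p,q\in L^1(s,t)$ with $q>0$. If $y\ge0$ is locally absolutely continuous on~$(s,t]$ and $\dot y\le py-qy^2$ almost everywhere, then
$$
y(t)\le\biggl(\int_s^tq(r)\exp\Bigl(-\int_r^tp(\theta)\,\dd\theta\Bigr)\dd r\biggr)^{-1}.
$$
\end{lemma}

Define
$$
\psi(t,x)=\exp\Bigl(-\frac{5-x}{\ell(t)}\Bigr),\qquad \varphi=2-\psi,\qquad
y(t)=\int_I\varphi\,w^+\dd x .
$$
The number~$5$ is chosen only to ensure that $5-x\ge1$ on~$I$. We have $1\le\varphi\le2$ and
\begin{equation}\label{phi1}
\p_x\varphi=-\psi/\ell\le-8\pi\gamma.
\end{equation}
By~\eqref{ell}, the function~$\ell$ is locally absolutely continuous, with $\dot\ell=b\ell-\nu/5$. Since $(5-x)b+v\ge b-\|v\|_\infty\ge1$, it follows that, for almost every~$t$,
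\begin{align}
\p_t\varphi+\nu\p_x^2\varphi+v\p_x\varphi
&=-\frac{\psi}{\ell^2}\Bigl((5-x)\dot\ell+\nu+v\ell\Bigr)\notag\\
&=-\frac{\psi}{\ell^2}\Bigl(\bigl((5-x)b+v\bigr)\ell+\frac{\nu x}5\Bigr)
\le-\frac\psi\ell\le-8\pi\gamma.\label{phi2}
\end{align}

We now insert this weight into the classical proof of the $L^1$ contraction. By regularisation, $\p_tw^+=\mathbf 1_{\{w>0\}}\p_tw$, the function~$y$ is locally absolutely continuous on $(0,\infty)$, and $w(t)\in U\subset C^1(\bar I)$ for almost every~$t$. For such~$t$, let $(x_1,x_2)$ be a connected component of $\{x\in I:w(t,x)>0\}$. Then $w(t)$ vanishes at both endpoints, and $\p_xw(t,x_1)\ge0\ge\p_xw(t,x_2)$. By~\eqref{diff} and integration by parts,
$$
\int_{x_1}^{x_2}\varphi\,\p_tw\,\dd x
=\nu\bigl[\varphi\,\p_xw\bigr]_{x_1}^{x_2}
+\int_{x_1}^{x_2}\bigl(\nu\p_x^2\varphi+a\p_x\varphi\bigr)w\,\dd x,
$$
and the boundary term is non-positive. We sum over the components, recall that $a=v+\frac12w$, and use~\eqref{phi1} and~\eqref{phi2}:
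\begin{align*}
\dot y&\le\int_I\bigl(\p_t\varphi+\nu\p_x^2\varphi+v\p_x\varphi\bigr)w^+\dd x
+\frac12\int_I\p_x\varphi\,(w^+)^2\dd x\\
&\le-8\pi\gamma\,\Bigl(\|w^+\|_{L^1}+\frac12\|w^+\|^2\Bigr).
\end{align*}
Since $\|w^+\|_{L^1}\ge y/2$ and $\|w^+\|^2\ge\pi^{-1}\|w^+\|_{L^1}^2\ge y^2/(4\pi)$, we obtain
$$
\dot y\le-\gamma\,(y+y^2).
$$
Lemma~\ref{l-ric} with $s=0$ and $q=-p=\gamma$ gives
$$
\|w^+(t)\|_{L^1}\le y(t)\le\bigl(e^{\Gamma(t)}-1\bigr)^{-1}.
$$
The pair $-v(t,\pi-x)$, $-w(t,\pi-x)$ also satisfies~\eqref{diff} and has the same function~$\Gamma$. Hence~$w^-$ obeys the same bound, and~\eqref{contr} follows.

\subsection{Stability}\label{s-stab}
We need two inequalities of Gagliardo--Nirenberg type, also proved in Section~\ref{s-lem}.

\begin{lemma}\label{l-int}
For every $f\in U$,
$$
\|f\|_\infty\|f\|_V\le\|f\|_{L^1}\|\p_x^2f\|,\qquad
\|f\|_V^3\le\|f\|_{L^1}\|\p_x^2f\|^2 .
$$
\end{lemma}

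Put $N=\|w\|_V$ and test~\eqref{diff} with $-2\p_x^2w$ on $[t,t+1]$. By~\eqref{elem}, the first inequality of Lemma~\ref{l-int}, and the bound $2\delta\le\nu/2$,
\begin{align*}
\p_tN^2+2\nu\|\p_x^2w\|^2&=2\bigl(\p_x(vw)+w\p_xw,\p_x^2w\bigr)\\
&\le4\|v\|_VN\|\p_x^2w\|+2\delta\|\p_x^2w\|^2
\le\frac8\nu\|v\|_V^2N^2+\nu\|\p_x^2w\|^2 .
\end{align*}
We may assume that $N(t+1)>0$. Gronwall's inequality then shows that $N>0$ on $[t,t+1]$, so that~$N$ is absolutely continuous there. The second inequality of Lemma~\ref{l-int} gives $\|\p_x^2w\|^2\ge N^3/\delta$. Dividing by~$2N$, we find
$$
\dot N\le\frac4\nu\|v\|_V^2N-\frac{\nu}{2\delta}N^2,
$$
and Lemma~\ref{l-ric} on $(t,t+1]$ yields~\eqref{stab}.

\subsection{Proof of Lemmas~\ref{l-ric} and~\ref{l-int}}\label{s-lem}
In Lemma~\ref{l-ric} we may assume that $y(t)>0$, and then $y>0$ on~$(s,t]$ by Gronwall's inequality. The derivative of the positive function $r\mapsto y(r)^{-1}\exp(-\int_r^tp)$ is at least $q(r)\exp(-\int_r^tp)$. Integration over $(s,t)$ gives the result.

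For Lemma~\ref{l-int}, let $f\ne0$ and observe that
\begin{equation}\label{two}
\|f\|_\infty^3\le\|f\|_{L^1}\|f\|_V^2,\qquad
\|f\|_V^4\le\|f\|_{L^1}\|f\|_\infty\|\p_x^2f\|^2 .
\end{equation}
The first bound follows from $2\|f\|_\infty^{3/2}\le\frac32\int_I|f|^{1/2}|\p_xf|\,\dd x$ and the Cauchy--Schwarz inequality. The second follows from $\|f\|_V^2=-(f,\p_x^2f)$ and $\|f\|^2\le\|f\|_{L^1}\|f\|_\infty$. Multiplying the two bounds in~\eqref{two}, we get the first inequality of the lemma. Inserting $\|f\|_\infty\le\|f\|_V$ into the second bound, we get the other one. Theorem~\ref{t1} is now proved.\qed

\subsection{A complement: the rate of mixing}\label{s-rate}
We show that the function~$\alpha$ in~\eqref{alpha} decays exponentially. The only extra ingredient is the usual exponential form of the energy estimate (cf.~\cite[Section~2.4]{KS12}).

Choose $\sigma>0$ with $4\sigma(\|e_1\|^2+\|e_2\|^2)\le\nu$, and put $F(u)=e^{\sigma\|u\|^2}$ and $\kappa=\sigma\nu/2$. By It\^o's formula, the drift of~$F$ along a solution is at most
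$$
\sigma F(u)\Bigl(C_1-\nu\|u\|_V^2+2\sigma\sum_{j}(u,e_j)^2\Bigr)
\le F(u)\bigl(\sigma C_1-\kappa\|u\|_V^2\bigr)\le C_2-F(u).
$$
The last bound, with localisation and Fatou's lemma, gives $\int_0^t\E F(u(s))\,\dd s\le1+C_2t$ for the solution starting from zero. Hence $\int F\,\dd\mu\le C_2$. The middle bound shows that $F(v(t))\exp\bigl(\kappa\int_0^t\|v\|_V^2\dd s-\sigma C_1t\bigr)$ is a supermartingale. As $F\ge1$, we obtain
\begin{equation}\label{expmom}
\E\exp\Bigl(\kappa\int_0^T\|v(s)\|_V^2\,\dd s\Bigr)\le C_2e^{\sigma C_1T},\qquad T>0.
\end{equation}

Since $b\le2+\|v\|_V^2$, inequality~\eqref{expmom} provides a number~$K$ such that, for every $t\ge1$, we have $\int_0^{t+1}b\,\dd r\le Kt$ outside an event of probability at most~$C_2e^{-t}$. When this bound holds, the set of $s\in[0,t]$ with $\int_s^{s+1}b\,\dd r\le2K$ has measure at least~$t/2$. For such~$s$ we have $\frac\nu5e^{-2K}\le\ell(s)\le\frac\nu5$. Therefore $\Gamma(t)\ge2ct$, where $c>0$ depends only on~$\nu$ and~$K$. Next, stationarity and~\eqref{expmom} with $T=1$ give $\IP\{B(t)>ct\}\le C_3e^{-\kappa\nu ct/4}$. Outside the two exceptional events, $\rho(t)\le C_4e^{-ct}$. Thus
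$$
\alpha(t+1)\le C_4e^{-ct}+2C_2e^{-t}+2C_3e^{-\kappa\nu ct/4},\qquad t\ge1.
$$

\end{document}
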